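\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\whp}{with high probability}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pra}[1]{\Pr\left\{#1\right\}}
\newcommand{\Gn}[1]{G\left(n,#1\right)}
\newcommand{\Gnm}[1]{\mathcal{G}\left(n,m,#1\right)}
\newcommand{\Gd}{\mathcal{G}'(n,m,\mathbf{d})}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{Universality of the random intersection graph at the connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta\ge 2$ and $\alpha<2/\Delta$. We prove that a random intersection graph with $n$ vertices and at most $n^{\alpha}$ features contains, {\whp}, \emph{all} $n$--vertex graphs of maximum degree at most $\Delta$ as soon as its last isolated vertex disappears. The exponent $2/\Delta$ is best possible. Consequently, random intersection graphs can be universal with $n^{2-2/\Delta+o(1)}$ edges. No universal graph achieves a smaller exponent, and the binomial random graph needs a larger one.
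\end{abstract}

{\bfseries keywords:} random intersection graph, universal graph, threshold functions, hitting time, spanning subgraphs

\section{Introduction}

Let $\V$ be a set of $n$ vertices and $\W$ a set of $m$ features. A random intersection graph is obtained by giving each $v\in\V$ a random set $W_v\subseteq\W$ and joining the pairs of vertices which share a feature. In the model $\Gnm{p}$ of Karo\'nski, Scheinerman and Singer-Cohen~\cite{KSS} the $nm$ events $\{w\in W_v\}$ are independent and have probability $p$. We will also use the model $\Gd$, $\mathbf{d}=(d_v)_{v\in\V}$, in which the sets are independent and $W_v$ is a uniformly random subset of size $d_v$. The general model of Godehardt and Jaworski~\cite{GJ} is a mixture of such graphs.

Rybarczyk~\cite{R1} coupled $\Gnm{p}$, $m=n^\alpha$, with the binomial random graph $\Gn{\hat p}$ in order to study the `minimum degree phenomenon', in which a spanning structure appears as soon as the degrees allow it. She found sharp thresholds for perfect matchings and, when $\alpha>1$, for $k$--connectivity and Hamilton cycles. She conjectured that for $\alpha<1$ the last two properties arrive already with the disappearance of isolated vertices, and she proved this in~\cite{R2} (see~\cite{R3} for an algorithmic version).

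How far does the phenomenon extend? For $\alpha<1$ the binomial graph supplied by the coupling at the connectivity threshold has $\hat p\sim\ln n/n$, and almost none of its vertices lie even in a triangle. The graph $\Gnm{p}$ itself is much denser, with edge probability about $\ln^2n/m$, but it is a union of only $m$ cliques.

Call an $n$--vertex graph \emph{$\Delta$--universal} if it contains a copy of every graph with $n$ vertices and maximum degree at most $\Delta$. This is the strongest property that can be asked of spanning subgraphs of bounded degree. We will show that for $\alpha<2/\Delta$ isolated vertices are the only obstruction to it, in the hitting time sense, and that for $\alpha>2/\Delta$ the minimum degree no longer decides. Thus at the moment when the graph becomes connected it contains every $2$--factor if $\alpha<1$, every cubic graph on $n$ vertices if $\alpha<2/3$, and so on. For $\alpha$ near $2/\Delta$ the binomial random graph of the same density is not $\Delta$--universal, so this cannot be proved by finding $\Gn{\hat p}$ inside $\Gnm{p}$.

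Instead we will use the cliques. We cover the edges of the graph to be embedded by sets of bounded size, each of which is to be put into the clique of one feature. Once the features of some of these sets have been chosen at random, the problem falls apart into tasks of bounded size, which interact only by competing for vertices. A hypergraph matching theorem performs most of the tasks and Hall's theorem performs the rest.

The idea of splitting a graph into path-like subgraphs, each embedded by means of a separate coordinate, comes from the constructions of Alon and Capalbo~\cite{AC1,AC2}, and a deterministic intersection graph is used in this way in~\cite{ADJMNS}. In those papers the host graph is designed for the purpose, while ours is random and has vertices with a single feature. Completing an embedding by a bipartite matching goes back at least to Alon and F\"uredi~\cite{AF}. Exceptional vertices are placed inside well separated small subgraphs also in~\cite{CMMR}.

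Section~\ref{SecKnown} recalls, for comparison, what is known about universality. Section~\ref{SecResult} states the theorems and reduces them to four lemmas, which are proved in Sections~\ref{SecEasy}--\ref{SecEmbedding}.

Asymptotic notation refers to $n\to\infty$ with $\Delta$ and $\alpha$ fixed, and `{\whp}' means with probability $1-o(1)$. We write $a_+=\max\{a,0\}$, and $a=(1\pm\eta)b$ stands for $|a-b|\le\eta b$.

\section{Universality in $\Gn{\hat p}$ and in other graphs}\label{SecKnown}

\begin{tw}[Alon et al.~\cite{ACKRRS}, Alon and Capalbo~\cite{AC1,AC2}, Chen, Hou and Liu~\cite{CHL}]\label{ThmDet}
For $\Delta\ge3$ the least number of edges in a $\Delta$--universal graph on $n$ vertices is $\Theta(n^{2-2/\Delta})$.
\end{tw}

The lower bound is from~\cite{ACKRRS}. It is attained up to a polylogarithmic factor in~\cite{AC1}, with $O(n)$ vertices in~\cite{AC2}, and as stated in~\cite{CHL}.

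The binomial random graph needs more edges, since for $\hat p=o(n^{-2/(\Delta+1)})$ it has $o(n)$ copies of $K_{\Delta+1}$. Its threshold for $\Delta=2$ was found in~\cite{FKL}. For general $\Delta$, after~\cite{DKRR,FN}, the following bound was obtained recently.

\begin{tw}[Campos, Morris, Morris and Riordan~\cite{CMMR}]
Let $\Delta\ge2$ and $\varepsilon>0$. If $\hat p\ge n^{-2/(\Delta+2)+\varepsilon}$, then {\whp} $\Gn{\hat p}$ is $\Delta$--universal.
\end{tw}

\section{Result}\label{SecResult}

Give the pairs $(v,w)\in\V\times\W$ independent arrival times, uniform on $[0,1]$, and let $W_v(p)$ consist of the features which have arrived at $v$ by time $p$. This defines an increasing process $(\Gnm{p})_{0\le p\le1}$. Put
$$
\tau=\min\{p:\ W_v(p)\ne\emptyset\text{ for all }v\in\V\}.
$$
Before time $\tau$ the graph has an isolated vertex.

\begin{tw}\label{ThmHitting}
Let $\Delta\ge2$, $0<\alpha<2/\Delta$ and $1\le m\le n^\alpha$. Then {\whp} $\Gnm{\tau}$ is $\Delta$--universal. In particular, {\whp} the process becomes $\Delta$--universal exactly when it loses its last isolated vertex.
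\end{tw}

\begin{tw}\label{ThmThreshold}
Let $\Delta\ge2$, $0<\alpha<2/\Delta$, $m=n^\alpha$ and
$$
p=\frac{\ln n+\omega}{m}.
$$
\begin{itemize}
\item[(i)] If $\omega\to-\infty$, then {\whp} $\Gnm{p}$ is not $\Delta$--universal.
\item[(ii)] If $\omega\to c\in\mathbb{R}$, then $\Pra{\Gnm{p}\text{ is $\Delta$--universal}}\to\exp(-e^{-c})$.
\item[(iii)] If $\omega\to\infty$, then {\whp} $\Gnm{p}$ is $\Delta$--universal.
\end{itemize}
\end{tw}

The exponent $2/\Delta$ cannot be increased.

\begin{tw}\label{ThmOptimal}
Let $\Delta\ge2$, $\alpha>2/\Delta$ and $m=n^\alpha$. There is $p=p(n)$ for which {\whp} $\Gnm{p}$ is $\Delta$--connected but not $\Delta$--universal.
\end{tw}

Theorem~\ref{ThmHitting} will follow from a statement in which a vertex needs only a bounded number of features.

\begin{tw}\label{ThmSizes}
For $\Delta\ge2$ and $0<\alpha<2/\Delta$ there is a constant $K$ with the following property. Suppose that
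\begin{equation}\label{EqSizes}
\begin{gathered}
1\le m\le n^\alpha,\qquad 1\le d_v\le m\ \text{ for all }v\in\V,\\
|\{v\in\V:\ d_v<\min\{K,m\}\}|=o(n/m).
\end{gathered}
\end{equation}
Then {\whp} $\Gd$ is $\Delta$--universal.
\end{tw}

\begin{rem}
Take $m=n^{2/\Delta-\varepsilon}$ and $d_v=K$ for all $v$. The resulting uniform random intersection graph is {\whp} $\Delta$--universal, and its expected number of edges is $O(n^{2-2/\Delta+\varepsilon})$. It therefore approaches the exponent in Theorem~\ref{ThmDet}, which $\Gn{\hat p}$ does not.
\end{rem}

The proof is built around the following notion. A \emph{scheme} for a graph $H$ consists of a partition of $V(H)$ into \emph{tiles} and a family of non-empty subsets of $V(H)$, called \emph{pieces} (repetitions are allowed). Each piece is marked as \emph{global} or \emph{local}. We require that every edge of $H$ lies in a piece and every local piece lies in a tile. For $X\subseteq V(H)$ let $g(X)$ be the number of global pieces meeting $X$, and let
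$$
s(X)=\sum_{P}\left(|P\cap X|-1\right)_+,\qquad \kappa(X)=s(X)+g(X),
$$
where the sum is over all pieces. The vertices of a piece will be sent to vertices with a common feature, and for a global piece this feature will be fixed in advance. So $\kappa(X)$ counts the conditions imposed on the image of $X$.

A scheme for an $n$--vertex graph is a \emph{$(C,\beta,\rho)$--scheme} if
\begin{itemize}
\item[(S1)] every tile and every piece has at most $C$ vertices, and every vertex lies in at most $C$ pieces;
\item[(S2)] there is a set $S$ of at least $\rho n$ vertices such that each $x\in S$ forms a tile by itself and lies in exactly one piece $P_x$, and the pieces $P_x$ are global and distinct;
\item[(S3)] $\kappa(X)\le\beta|X|$ for every subset $X$ of a tile;
\item[(S4)] $s(X)\le\beta(|X|-1)$ for every non-empty subset $X$ of a tile.
\end{itemize}

\begin{proof}[Proof of Theorems~\ref{ThmHitting}--\ref{ThmSizes}]
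The main work is done in two lemmas, proved in Sections~\ref{SecScheme} and~\ref{SecEmbedding}. The first is deterministic.

\begin{lem}\label{LemScheme}
For $\Delta\ge2$ and $\beta>\Delta/2$ there are $C$ and $\rho\in(0,1/2]$ such that every graph of maximum degree at most $\Delta$ has a $(C,\beta,\rho)$--scheme.
\end{lem}

\begin{lem}\label{LemEmbedding}
Let $C$ be a positive integer, $\rho\in(0,1/2]$, $\beta>1$ and $0<\alpha<1/\beta$. There is $K$ such that, under \eqref{EqSizes}, {\whp} $\Gd$ contains all $n$--vertex graphs which have a $(C,\beta,\rho)$--scheme.
\end{lem}

\noindent Choosing $\beta$ with $\Delta/2<\beta<1/\alpha$ we get Theorem~\ref{ThmSizes}. Two simpler lemmas are proved in Section~\ref{SecEasy}.

\begin{lem}\label{LemPoor}
Let $K\ge1$ and $\alpha<1$ be constants and $1\le m\le n^\alpha$. With high probability at most $n/(m\ln n)$ vertices $v$ have $|W_v(\tau)|<\min\{K,m\}$.
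\end{lem}

\begin{lem}\label{LemLower}
If $mp^2=o(n^{-2/\Delta})$, then {\whp} $\Gnm{p}$ is not $\Delta$--universal.
\end{lem}

For each vertex, the order in which the features arrive is uniformly random and independent of the set of their arrival times. These sets of times determine $\tau$ and all the sizes $d_v=|W_v(\tau)|$. Hence, given the sizes, $\Gnm{\tau}$ is distributed as $\Gd$. Theorem~\ref{ThmHitting} now follows from Theorem~\ref{ThmSizes} and Lemma~\ref{LemPoor}. It gives
$$
\Pra{\Gnm{p}\text{ is $\Delta$--universal}}=\Pra{\tau\le p}+o(1)=\left(1-(1-p)^m\right)^n+o(1),
$$
which implies Theorem~\ref{ThmThreshold}.

For Theorem~\ref{ThmOptimal} take $p=2\ln n/m$ if $\alpha\le1$ and $p=\sqrt{2\ln n/(nm)}$ if $\alpha>1$. By~\cite{R1}, for these values $\Gnm{p}$ is {\whp} $k$--connected for any fixed $k$. If $\Delta\ge3$, then $mp^2=o(n^{-2/\Delta})$ and Lemma~\ref{LemLower} applies. If $\Delta=2$, then $\alpha>1$ and the expected number of triangles is at most $n^3\left(mp^3+(mp^2)^3\right)=o(n)$. So {\whp} there are no $\lfloor n/3\rfloor$ disjoint triangles.
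\end{proof}

\begin{rem}
We do not determine the threshold for $\alpha>2/\Delta$. For $\alpha=2/\Delta$ we obtain only that it equals $n^{-2/\Delta+o(1)}$, by Lemma~\ref{LemLower} and by Theorem~\ref{ThmThreshold} applied to a subset of the features. We expect more to be true.
\end{rem}

\begin{conj}
For $\Delta\ge3$ Theorem~\ref{ThmHitting} holds also with $\alpha=2/\Delta$.
\end{conj}

\section{Proof of Lemmas~\ref{LemPoor} and~\ref{LemLower}}\label{SecEasy}

\begin{proof}[Proof of Lemma~\ref{LemPoor}]
Let $k=\min\{K,m\}$ and define $p_0$ by $(1-p_0)^m=\ln n/n$. Then $\Pra{\tau\le p_0}=(1-\ln n/n)^n\to0$ and $mp_0\le\ln n$. The expected number of vertices with $|W_v(p_0)|<k$ is
$$
n\sum_{j<k}\binom mj p_0^j(1-p_0)^{m-j}\le K(\ln n)^{K+1}n^{(k-1)/m}.
$$
If $m\ge\ln n$, then $n^{(k-1)/m}\le e^K$. If $m<\ln n$, we use $(k-1)/m\le1-1/K$. In both cases the expectation is $o(n/(m\ln n))$, and Markov's inequality finishes the proof.
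\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemLower}]
This is the counting argument of~\cite{ACKRRS}. Take disjoint sets $A_1,\ldots,A_\Delta,B_1,\ldots,B_\Delta\subseteq\V$ of size $r=\lfloor n/(2\Delta)\rfloor$ and put a perfect matching between every $A_i$ and every $B_j$. This produces $(r!)^{\Delta^2}\ge(r/3)^M$ labelled graphs of maximum degree $\Delta$, each with $M=\Delta^2r=\Delta n/2-O(1)$ edges. An $n$--vertex graph with $M'$ edges contains copies of at most $n!\binom{M'}{M}\le n^n(3M'/M)^M$ of them. So a $\Delta$--universal graph has
$$
M'\ge \tfrac19\,rMn^{-n/M}=\Omega(n^{2-2/\Delta}).
$$
The expected number of edges of $\Gnm{p}$ is at most $n^2mp^2=o(n^{2-2/\Delta})$.
\end{proof}

\section{Proof of Lemma~\ref{LemScheme}}\label{SecScheme}

We first construct a scheme satisfying (S1)--(S3), and then correct it to obtain (S4).

\subsection{Auxiliary facts}

Fix a graph $H$ with $n$ vertices and maximum degree at most $\Delta$. Distances are measured in $H$, and the \emph{width} of a set of vertices is the largest distance between two of its elements. A ball of radius $r$ has at most $\Delta^{r+1}$ vertices.

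\begin{fact}\label{FactWidth}
Let $O$ be a spanning subgraph of $H$ whose components have width at most $D$. Let $B_1,B_2,\ldots$ be sets of width at most $D'$, at pairwise distances greater than $D$. If we add to $O$ some edges lying inside the sets $B_i$, then the new components have width at most $2D+D'$.
\end{fact}

\begin{proof}
No component of $O$ meets two of the sets. So a new component is either a component of $O$ or a union of components of $O$ which all meet the same $B_i$.
\end{proof}

\begin{fact}[Haxell~\cite{Haxell}]\label{FactHaxell}
Let $D\ge1$. If the vertices of a graph of maximum degree at most $D$ are partitioned into classes of size at least $2D$, then some independent set contains one vertex from each class.
\end{fact}

\subsection{A scheme satisfying (S1)--(S3)}\label{SubFirst}

Choose a positive integer $L$ with $\Delta/2+\Delta/(4L)\le\beta$. We will partition $E(H)$ into \emph{open edges} and the edge sets of some \emph{closed subgraphs}. A closed subgraph will have no isolated vertices, unless it consists of one isolated vertex of $H$. The global pieces will be the vertex sets of the closed subgraphs, and the local pieces will be the open edges. The tiles will be the components of the spanning subgraph formed by the open edges.

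We will also choose edge-disjoint \emph{tails}. A tail is a path of $L$ open edges with a specified first vertex. The construction will obey the following rule.
\begin{itemize}
\item[(R)] If $\deg_H(v)\ge2$ and $v$ has degree one in a closed subgraph $Q$, then the pair $(v,Q)$ has its own tail, which starts at $v$.
\end{itemize}

Let us check that this gives (S3). Let $\deg_o(v)$ be the number of open edges at $v$, and $t(v)$ the number of tails starting at $v$. Then
$$
2g(\{v\})+\deg_o(v)\le\Delta+t(v).
$$
For $\deg_H(v)\ge2$ this follows from (R). Otherwise $v$ lies in at most one piece, and the left side is at most $2\le\Delta$. Let $X\subseteq V(H)$, and let $\partial(X)$ be the number of open edges with exactly one end in $X$. A global piece $P$ contributes $|P\cap X|$ to $\kappa(X)$, so
$$
2\kappa(X)=\sum_{v\in X}\bigl(2g(\{v\})+\deg_o(v)\bigr)-\partial(X)\le\Delta|X|+\sum_{v\in X}t(v)-\partial(X).
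$$
The tails are edge-disjoint. Hence, of those starting in $X$, at most $\partial(X)$ leave $X$ and at most $\Delta|X|/(2L)$ stay inside $X$. Therefore $\kappa(X)\le\beta|X|$.

\medskip\noindent{\bf STEP 1: the set $S$.}
Let $S$ be a maximal set of vertices at pairwise distances greater than $8L$. Then $|S|\ge\rho n$ with $\rho=\Delta^{-8L-1}$. For $x\in S$ let $B_x$ be the ball of radius $L+1$ around $x$. Choose an inclusion-minimal set $J_x\subseteq E(H[B_x])$ such that
\begin{itemize}
\item $J_x$ contains all edges at $x$;
\item no vertex $v$ with $\deg_H(v)\ge2$ within distance $L$ of $x$ has degree one in $J_x$.
\end{itemize}
Such a set exists, because $E(H[B_x])$ has both properties.

Suppose that $z$ has degree one in $J_x$ and $\deg_H(z)\ge2$. Then $z$ is at distance $L+1$ from $x$. Walk from $z$ along $J_x$ until reaching $x$ or a vertex whose degree in $J_x$ is not two. If this path ended at $y\ne x$, then deleting its edges would leave $y$ with degree zero or at least two, and its other vertices with degree zero. This contradicts minimality. So the path ends at $x$ and has at least $L+1$ edges. Open the $L$ edges of the path nearest to $z$, and let them be a tail which starts at the end other than $z$. The paths obtained from different vertices $z$ meet only in $x$.

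The remaining edges of $J_x$, together with $x$, form one closed subgraph. It contains all edges at $x$ and obeys (R). Later steps do not touch it, so (S2) will hold.

\medskip\noindent{\bf STEP 2: cycles and paths.}
Delete all sets $J_x$ from $E(H)$. Remove the edges of a cycle, repeatedly, until a forest is left, and let each removed cycle be a closed subgraph. Then repeatedly remove the edges of a \emph{longest} path of the current forest, until no edges are left. If a removed path has at most $2L$ edges, open all of them. Otherwise open its first $L$ and last $L$ edges. Its middle part becomes a closed subgraph, and the two open parts are the tails required by (R).

We claim that every component $Z$ of the edges opened in this step has width at most $4L$. Let $A$ be the first removed path with an edge in $Z$. When $A$ was removed, the current forest contained both $A$ and $Z$. So $A\cap Z$ is a path of open edges. It has at most $2L$ edges, and each of its vertices is at most $L$ steps along $A$ from an end of $A$. Any other vertex of $Z$ is joined to $A\cap Z$ by a path in $Z$ which meets $A$ only in its last vertex. That path has at most $L$ edges, as $A$ was a longest path. This proves the claim.

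The balls $B_x$ have width at most $4L$ and pairwise distances greater than $4L$. By Fact~\ref{FactWidth}, the edges opened in Steps 1 and 2 together form components of width at most $12L$.

\medskip\noindent{\bf STEP 3: cutting.}
Put $D=(2L+1)^2\Delta^{12L+2}$ and $\ell=2D+2L+2$. Along each closed path or cycle from Step 2 mark as many consecutive disjoint \emph{segments} of $\ell$ vertices as possible. A \emph{candidate} is a subpath of a segment which has $2L$ edges and avoids both ends of the segment. Every segment has $2D$ candidates. A vertex lies in at most $\Delta(2L+1)$ candidates, so each candidate is within distance $12L$ of at most $D$ others. By Fact~\ref{FactHaxell} we can choose one candidate in every segment so that their pairwise distances exceed $12L$.

Open the edges of the chosen candidates, and divide each of these candidates into two tails starting at its two ends. A closed path or cycle which has been cut is replaced by its remaining arcs. Every arc has at least one edge and its own tail at each end, so (R) still holds.

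The closed subgraphs from Steps 2 and 3 now have at most $3\ell$ vertices, and those from Step 1 lie in the balls $B_x$. By Fact~\ref{FactWidth} the tiles have width at most $26L$. Every vertex lies in at most $\Delta$ pieces. Hence (S1) holds with a constant $C_0=C_0(\Delta,L)\ge2$.

\subsection{Obtaining (S4)}

Let $s$, $g$, $\kappa$ refer to the scheme just constructed. We use an extremal partition, as is usual in problems on packing and covering by forests. For each tile $T$ choose a partition $\U$ of $T$ which maximises
$$
\sum_{U\in\U}\bigl(s(U)-\beta(|U|-1)\bigr).
$$
Splitting a part $U$ into single vertices does not increase the sum, so $s(U)\ge\beta(|U|-1)$. Together with (S3) this gives
\begin{equation}\label{EqPart}
0\le\beta|U|-\kappa(U)\le\beta-g(U).
\end{equation}

For every part $U$ with $|U|\ge2$, in every tile, do the following. Delete the local pieces contained in $U$. If $g(U)\ge1$, add all of $U$ to one global piece which meets $U$. If $g(U)=0$, make $U$ a new local piece.

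Every edge of $H$ still lies in a piece, and every global piece meets the same parts as before. So we have a scheme, with the same tiles, which satisfies (S2), and (S1) with $C=C_0^2$. Denote its functions by $s'$ and $\kappa'$.

Let $\emptyset\ne X\subseteq T$. Let $U_1,\ldots,U_k$ be the parts meeting $X$, let $Y$ be their union, and put $X_i=X\cap U_i$. In the new scheme at most $\max\{g(U_i),1\}$ pieces have two or more vertices in $U_i$, and this number is at most $\beta$ by \eqref{EqPart}. Therefore
\begin{equation}\label{EqInside}
s'(X_i)\le\beta(|X_i|-1),\qquad \kappa'(X_i)\le\beta(|X_i|-1)+g(U_i).
\end{equation}

A piece which meets $j$ of the sets $X_i$ contributes $(j-1)_+$ to the difference $s'(X)-\sum_is'(X_i)$. If $j\ge2$, it comes from an old piece which meets at least $j$ of the sets $U_i$. Hence
$$
s'(X)-\sum_is'(X_i)\le s(Y)-\sum_is(U_i)\le\beta(k-1).
$$
The last inequality holds because merging $U_1,\ldots,U_k$ does not improve $\U$. By \eqref{EqInside} we get $s'(X)\le\beta(|X|-1)$, which is (S4).

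Finally, let $b$ be the number of open edges joining two different sets $U_i$. The contribution of a global piece to $\kappa$ is additive, so (S3) and \eqref{EqPart} give
$$
b=\kappa(Y)-\sum_i\kappa(U_i)\le\sum_i\bigl(\beta|U_i|-\kappa(U_i)\bigr)\le\sum_i\bigl(\beta-g(U_i)\bigr).
$$
By \eqref{EqInside}, $\kappa'(X)\le b+\sum_i\kappa'(X_i)\le\beta|X|$. So (S3) is preserved, and Lemma~\ref{LemScheme} is proved.\qed

\section{Proof of Lemma~\ref{LemEmbedding}}\label{SecEmbedding}

We will establish two properties of $\Gd$ which hold {\whp} and do not refer to any graph $H$. Then we will show that every outcome with these properties contains every $H$ with a $(C,\beta,\rho)$--scheme. No union bound over $H$ is needed.

\subsection{Two tools}

The first tool is the Chernoff--Bernstein bound. If $Y$ is a sum of independent random variables with values in $[0,a]$, then for $t>0$
\begin{equation}\label{Chernoff}
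\Pra{|Y-\E Y|\ge t}\le2\exp\left(-\frac{t^2}{2a(\E Y+t/3)}\right).
\end{equation}
The second is Theorem 1.16 of~\cite{DP}, in the case with no forbidden submatchings.

\begin{fact}[Delcourt and Postle~\cite{DP}]\label{FactDP}
For $r\ge2$ and $\theta\in(0,1)$ there are $\varepsilon>0$ and $D_0$ such that the following holds for $D\ge D_0$. Consider a multi-hypergraph on a disjoint union $A\cup B$, in which every edge has at most $r$ vertices, exactly one of them in $A$. Suppose that all degrees in $A$ are at least $(1+D^{-\varepsilon})D$, all degrees in $B$ are at most $D$, and any two vertices lie in at most $D^{1-\theta}$ common edges. Then some matching covers $A$.
\end{fact}

\subsection{Labels}

Put $\gamma=1-\alpha\beta\in(0,1)$ and $\eta=n^{-\gamma/3}$, so that
\begin{equation}\label{EqGamma}
m\le m^\beta\le n^{1-\gamma}.
\end{equation}
Choose an integer $K\ge\max\{C,3\}$ with $2^{1-K}\le\rho/8$. Call $v$ \emph{rich} if $d_v\ge\min\{K,m\}$, and \emph{poor} otherwise.

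Give each rich vertex $K$ \emph{labels} $a_v(1),\ldots,a_v(K)$ and each poor vertex one label, all independent and uniform in $\W$. A vertex $v$ has at most $d_v$ distinct labels. Extend them uniformly at random to a set $W_v$ of size $d_v$. By symmetry $W_v$ is uniform, so this generates $\Gd$. From now on only the labels are used.

Let $f=\lceil\rho n\rceil$. Fix, independently of the labels, a set $\V_2$ of $\lfloor3f/4\rfloor$ vertices which contains all poor vertices. Put $\V_1=\V\setminus\V_2$ and $N=|\V_1|$. Then, for large $n$,
\begin{equation}\label{EqSlack}
N\ge\frac n2\qquad\text{and}\qquad\frac{n-f}{N}\le1-\frac\rho4.
\end{equation}

\begin{lem}\label{LemHall}
With high probability, for every $F\subseteq\W$ with $0<|F|=zm\le m/2$,
\begin{itemize}
\item[(i)] at most $\rho zn/4$ rich vertices have all their labels in $F$;
\item[(ii)] at least $5zf/4$ vertices of $\V_2$ have a label in $F$.
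\end{itemize}
\end{lem}

\begin{proof}
The expectation in (i) is at most $z^Kn\le\rho zn/8$. A rich vertex has a label in $F$ with probability at least $1-(1-z)^3\ge7z/4$, so the expectation in (ii) is at least $(21/16-o(1))zf$. By \eqref{Chernoff} and \eqref{EqGamma}, a set of size $j$ fails with probability at most $2\exp(-\Omega(jn/m))\le2\exp(-\Omega(jn^\gamma))$. There are at most $m^j$ such sets, and the sum over $j\ge1$ is $o(1)$.
\end{proof}

\subsection{Counting placements}

A \emph{pattern} is a set $T$ of at most $C$ points together with a family of non-empty subsets, called pieces and marked global or local, such that every point lies in at most $C$ pieces and the inequalities (S3), (S4) hold for the subsets of $T$. In addition, for each $x\in T$ the pieces $P\ni x$ carry distinct numbers $i(x,P)\in\{1,\ldots,K\}$. There are $O(1)$ patterns up to isomorphism. A tile of a $(C,\beta,\rho)$--scheme, with the non-empty traces of the pieces on it and any numbering, is a pattern.

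An injection $\varphi:T\to\V_1$ is a \emph{placement} if, for every piece $P$, the labels
$$
a_{\varphi(x)}\bigl(i(x,P)\bigr),\qquad x\in P,
$$
are all equal. A \emph{colouring} $c$ assigns a feature to every global piece. A placement is a \emph{$c$--placement} if the common label of each global piece $P$ is $c(P)$. Thus every placement is a $c$--placement for exactly one $c$.

The next lemma is an analogue for labels of Spencer's theorem on counting extensions~\cite{Spencer}.

\begin{lem}\label{LemCount}
With high probability the following holds for every pattern $T$ and every $\V'\subseteq\V_1$ with $|\V'|\ge N-1$.
\begin{itemize}
\item[(i)] For every colouring $c$ there are $(1\pm2\eta)N^{|T|}m^{-\kappa(T)}$ $c$--placements with image in $\V'$.
\item[(ii)] For all $x\in T$ and $u\in\V'$ there are $(1\pm2\eta)N^{|T|-1}m^{-s(T)}$ placements $\varphi$ with image in $\V'$ and $\varphi(x)=u$.
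\end{itemize}
\end{lem}

\begin{proof}
We treat both parts together. In (i) let $T_0=T$ and $b(X)=\kappa(X)$. In (ii) condition on the labels of $u$, and let $T_0=T\setminus\{x\}$ and $b(X)=s(X\cup\{x\})$. The case $T_0=\emptyset$ is trivial. By (S3) and (S4) respectively,
$$
b(X)\le\beta|X|\qquad\text{for all }X\subseteq T_0 .
$$

The number in question is $Y=\sum_\varphi I_\varphi$. Here $\varphi$ runs over the injections $T\to\V'$, with $\varphi(x)=u$ in (ii), and $I_\varphi$ indicates that $\varphi$ is counted. Different pairs (point, piece) use different label variables. Hence $\E I_\varphi=\pi:=m^{-b(T_0)}$, and
$$
\mu:=\E Y=(1-O(1/n))N^{|T_0|}\pi .
$$
For the same reason, if we reveal the labels of all vertices outside $\varphi(T_0\setminus X)$, then $b(T_0)-b(X)$ independent conditions remain to be met, each of probability $1/m$. So the conditional expectation of $I_\varphi$ is at most $\pi m^{\beta|X|}$.

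Fix an even integer $h$ and expand
$$
\E(Y-\mu)^h=\sum_{\varphi_1,\ldots,\varphi_h}\E\prod_{j=1}^h(I_{\varphi_j}-\pi).
$$
A term vanishes unless each of the sets $\varphi_j(T_0)$ meets another one. In that case the $\varphi_j$ can be reordered so that at least $h/2$ of these sets meet an earlier one. At the cost of a factor $h!$ we consider only sequences ordered in this way. Let $X_j\subseteq T_0$ be the set of points which $\varphi_j$ maps into $\bigcup_{i<j}\varphi_i(T_0)$, so that $\sum_j|X_j|\ge h/2$. Revealing the labels of the images in turn, we obtain
$$
\Bigl|\E\prod_j(I_{\varphi_j}-\pi)\Bigr|\le\E\prod_j(I_{\varphi_j}+\pi)\le\prod_j2\pi m^{\beta|X_j|}.
$$
There are $O(1)$ choices of $X_1,\ldots,X_h$. Given $X_j$ and the earlier injections, there are $O(N^{|T_0|-|X_j|})$ choices of $\varphi_j$. By \eqref{EqGamma},
$$
\E(Y-\mu)^h=O\bigl(\mu^h(m^\beta/N)^{h/2}\bigr)=O\bigl(\mu^hn^{-\gamma h/2}\bigr).
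$$
Markov's inequality gives $\Pra{|Y-\mu|>\eta\mu}=O(n^{-\gamma h/6})$. The number of choices of $T$, $\V'$, $c$, $x$ and $u$ is bounded by a fixed power of $n$, so it suffices to take $h$ large.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Lemma~\ref{LemEmbedding}]
Fix labels for which the conclusions of Lemmas~\ref{LemHall} and~\ref{LemCount} hold. Let $H$ be any $n$--vertex graph with a $(C,\beta,\rho)$--scheme. All estimates below are uniform in $H$. Shrink the set $S$ from (S2) to exactly $f$ vertices, and let $\T$ be the family of tiles disjoint from $S$. These tiles have $n-f$ vertices in total.

\medskip\noindent{\bf STEP 1: colouring the global pieces.}
Give the global pieces independent colours $c(P)$, uniform in $\W$. For $T\in\T$ and $R\subseteq\V_1$ let $\lambda_T(R)$ be the proportion of the $c$--placements of $T$ whose image contains $R$. It is well defined by Lemma~\ref{LemCount}(i), and it depends only on the colours of the pieces which meet $T$. Comparing Lemma~\ref{LemCount}(i) for $\V_1$ and for $\V_1\setminus\{u\}$, where $u\in R$, we see that for every $c$
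\begin{equation}\label{EqSmall}
\lambda_T(R)\le\frac{4\eta}{1-2\eta}\le5\eta\qquad\text{whenever }R\ne\emptyset.
\end{equation}

Each colouring of the pattern $T$ occurs with probability $m^{-g(T)}$. Therefore, again by Lemma~\ref{LemCount}(i),
$$
\E\lambda_T(R)\le\frac{|\{\text{placements }\varphi\text{ of }T:\ R\subseteq\varphi(T)\}|}{(1-2\eta)N^{|T|}m^{-s(T)}}.
$$
For $R=\{u\}$, Lemma~\ref{LemCount}(ii) bounds the right side by $(1+o(1))|T|/N$. For $R=\{u,u'\}$ with $u\ne u'$, comparing Lemma~\ref{LemCount}(ii) for $\V_1$ and for $\V_1\setminus\{u'\}$ bounds it by $5\eta|T|/N$. Put $\lambda(R)=\sum_{T\in\T}\lambda_T(R)$. By \eqref{EqSlack},
$$
\E\lambda(\{u\})\le1-\frac\rho4+o(1),\qquad\E\lambda(\{u,u'\})\le5\eta.
$$

A tile shares a global piece with at most $C^3$ other tiles. So $\T$ splits into $C^3+1$ classes such that no global piece meets two tiles of one class. Within a class the variables $\lambda_T(R)$ are independent. Apply \eqref{Chernoff} to each class with $a=5\eta$ and $t=\eta^{1/3}$. The failure probability is $\exp(-\Omega(n^{\gamma/9}))$, so {\whp}
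\begin{equation}\label{EqLoads}
\lambda(\{u\})\le1-\frac\rho5,\qquad\lambda(\{u,u'\})=O(n^{-\gamma/9})
\end{equation}
for all distinct $u,u'\in\V_1$.

Let $f_w$ be the number of $x\in S$ with $c(P_x)=w$. By (S2) it is binomial with mean $f/m\ge\rho n^\gamma$. Hence {\whp}
\begin{equation}\label{EqCapacity}
f_w=(1+o(1))\frac fm\qquad\text{uniformly over }w\in\W.
\end{equation}
Fix a colouring $c$ which satisfies \eqref{EqLoads} and \eqref{EqCapacity}.

\medskip\noindent{\bf STEP 2: placing the tiles.}
For each $T\in\T$ draw $n$ independent uniformly random $c$--placements $\varphi$ of $T$, and for each draw form an edge $\{T\}\cup\varphi(T)$. This gives a multi-hypergraph on $\T\cup\V_1$, with edges of size at most $C+1$, in which every $T$ has degree $n$.

Let $D=\lfloor(1-\rho/6)n\rfloor$. The degree of a vertex, and the number of edges through a pair of vertices, are sums of independent indicators. By \eqref{EqSmall} and \eqref{EqLoads} the mean is at most $(1-\rho/5)n$ for a vertex of $\V_1$, and $O(n^{1-\gamma/9})$ for any pair. By \eqref{Chernoff}, {\whp} all degrees in $\V_1$ are at most $D$ and every pair lies in at most $D^{1-\gamma/10}$ edges. Fact~\ref{FactDP} then provides a matching which covers $\T$. In other words, there is an injection
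$$
\varphi:V(H)\setminus S\to\V_1
$$
whose restriction to every tile of $\T$ is a $c$--placement.

\medskip\noindent{\bf STEP 3: the remaining vertices.}
Let $Y$ be the set of the $f$ unused vertices of $\V$. It contains $\V_2$. Join $y\in Y$ to $x\in S$ if $c(P_x)$ is a label of $y$. We verify Hall's condition. Let $\emptyset\ne Y'\subseteq Y$, and let $F\ne\emptyset$ be the set of all labels of the vertices in $Y'$. Then $Y'$ has exactly $\sum_{w\in F}f_w$ neighbours, which is enough if $F=\W$.

If $|F|=zm\le m/2$, then $z\ge1/m$, and Lemma~\ref{LemHall}(i), \eqref{EqSizes} and \eqref{EqCapacity} give
$$
|Y'|\le\frac{\rho zn}4+o\left(\frac nm\right)\le\frac{\rho zn}2\le\sum_{w\in F}f_w .
$$
In the remaining case $0<|\W\setminus F|=zm<m/2$. No vertex of $Y'$ has a label in $\W\setminus F$, so Lemma~\ref{LemHall}(ii) and \eqref{EqCapacity} give
$$
|Y'|\le f-\frac{5zf}4\le f-\sum_{w\notin F}f_w=\sum_{w\in F}f_w .
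$$
Hence there is a perfect matching between $S$ and $Y$. It extends $\varphi$ to a bijection $V(H)\to\V$.

If $P$ is a global piece, then every vertex of $\varphi(P)$ has the feature $c(P)$. If $P$ is a local piece, then it lies in a tile of $\T$, and the vertices of $\varphi(P)$ share a feature by the definition of a placement. Every edge of $H$ lies in a piece, so $\varphi$ embeds $H$ in $\Gd$.
\end{proof}

\end{document}
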